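\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmAp}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Qbar}{\overline{\mathbf Q}}
\newcommand{\e}{\mathbf e}
\newcommand{\bF}{\mathbf F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fD}{\mathfrak D}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
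\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\hgt}{ht}

\title{On Koecher--Maass series: Kummer congruences,\\
$p$-adic $L$-functions and non-vanishing of twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $p$-adic $L$-functions for the Koecher--Maass series of
$p$-ordinary Siegel cusp forms of any degree $n$ and weight $k\ge n+1$.
For $k>3(n+1)/2$ we deduce an analogue of Rohrlich's theorem: unless the
prime-to-$p$ part of the series is identically zero, all but finitely many of
its twists of $p$-power conductor are non-zero at every critical point,
including the centre when it is critical.

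There are two ingredients: (a) Kummer congruences between the critical values,
valid for every cusp form and every modulus; and (b) a local theorem saying
that ordinary vectors span the twisted coinvariants through which the series
factors. The series has no Euler product in general, and (b) takes the place
of the usual appeal to local multiplicity one.
\end{abstract}

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Motivation}
The Mellin transform of an elliptic eigenform has three basic arithmetic
properties. Its twisted critical values are algebraic multiples of two
periods. They can be interpolated $p$-adically \cite{Man73,AV75,Vis76,MTT86}.
And almost all twists of $p$-power conductor are non-zero at the centre
\cite{Roh84,Roh88}.

The Mellin transform of a Siegel cusp form of degree $n$ is its
\emph{Koecher--Maass series}. It has an analytic continuation and a functional
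equation \cite{Maa71}, but in general no Euler product, and its coefficients
are not Hecke eigenvalues. For example, when $n=2$ the coefficients at
fundamental discriminants are essentially square roots of twisted central
spinor $L$-values \cite{FM21}. Choie and Kohnen \cite{CK01} found a version of
the first property in every degree. To our knowledge the other two have
remained open for general Siegel eigenforms in every degree $n\ge2$. For an
eigenform that is ordinary at $p$, we prove:
\begin{itemize}
\item[(A)] that the twisted critical values of its Koecher--Maass series are
the moments of a bounded $p$-adic measure; and
\item[(B)] that, under a necessary non-triviality condition and a lower bound
on the weight, only finitely many of these values vanish.
\end{itemize}
Precise statements are in \S\ref{ss:main}.

\subsection{Set-up and previous work}\label{ss:setup}
Put $\kappa=(n+1)/2$ and $\e(x)=e^{2\pi ix}$. Fix an integer $k\ge n+1$, and
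let $w=k-n-1$. Let $\Lambda$ be the lattice of half-integral symmetric
$n\times n$ matrices, and $\Lambda^+$ its positive definite elements. Let
\[
F=\sum_{T\in\Lambda^+}a_F(T)\,\e(\tr TZ)\in S_k(\Gamma_0(N),\eta)
\]
be a Siegel cusp form of degree $n$, level $N$ and character $\eta$. For a
Dirichlet character $\chi$ of odd modulus, define
\[
D(s,F,\chi)=\sum_{m}\frac{\chi(m)\,b_m(F)}{m^s},\qquad
b_m(F)=\sum_{\substack{T\in\Lambda^+/\SL_n(\Z)\\ \det T=m}}
\frac{a_F(T)}{\varepsilon(T)}.
\]
Here $m$ runs over $2^{-n}\Z_{>0}$, and $\varepsilon(T)$ is the order of the
stabiliser of $T$ in $\SL_n(\Z)$. The gamma factor of this series is
\[
\gamma(s)=(2\pi)^{-ns}\pi^{n(n-1)/4}\prod_{l=0}^{n-1}\Gamma(s-l/2).
\]
We call $s=\kappa+j$ \emph{critical} if $j\in\Z$ and $0\le j\le w$. These
points are symmetric about the centre $k/2$, which is critical exactly when
$w$ is even.

Let $q>1$ be odd, and let $\chi$ be a character mod $q$ with $\chi^2$
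primitive. Put $\chi^\dagger=\bar\chi\,(\frac{\cdot}{q})^{n-1}$. Let
$G(\chi)$ be the matrix Gauss sum of Lemma~\ref{lem:gauss}; it is a non-zero
algebraic number. We normalise the critical values as
\begin{equation}\label{eq:normalised}
\fD(F,\chi,j)=(-iq)^{nj}\,G(\chi)\,\gamma(\kappa+j)\,D(\kappa+j,F,\chi^\dagger).
\end{equation}

The closest earlier results are the following.
\begin{itemize}
\item[--] Choie and Kohnen \cite{CK01} studied twists by $\chi(\tr T)$ in
level one, and proved that their normalised special values span a
finite-dimensional $\Qbar$-vector space. Katsurada \cite{Kat13} compared
those twists with the ones above.
\item[--] For Duke--Imamo\u{g}lu--Ikeda lifts, Katsurada \cite{Kat13}
expressed the twisted series in terms of Dirichlet series of elliptic modular
forms. No such formula is known for a general $F$.
\item[--] Das and Kohnen \cite{DK15} proved non-vanishing results for
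untwisted series in certain strips, with $F$ allowed to vary in a space of
large weight. Here $F$ is fixed.
\end{itemize}

\subsection{New input}

\subsubsection{Congruences between branching vectors}
The critical values are sums of integrals of $F$ over cycles
$\{A/q+iY:Y>0\}$, where $A$ is an integral symmetric matrix. These cycles come
from the spherical subgroup $\GL_n\subset\Sp_{2n}$. The point $\kappa+j$
corresponds to the vector $\det(A-qZ)^j$ in the coefficient system, and in a
suitable lattice we have $\det(A-qZ)\equiv\det A\pmod q$. This gives
congruences between different critical points (Theorem~\ref{thm:kummer}).

For $n=1$ the argument is Manin's. For $\GL_n\times\GL_n\subset\GL_{2n}$,
cycles from a Levi subgroup were used by Ash and Ginzburg \cite{AG94}. The
technique of writing branching vectors as monomials in basic ones, each
congruent to a constant near a point of the open orbit, appears for that pair
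in \cite[\S11]{BDGJW}.

\subsubsection{Ordinary vectors in place of multiplicity one}
The cycles give a distribution only when they are paired with
$U_p$-eigenforms. For $n=1$ this costs nothing, since $p$-stabilisation does
not change the ramified twists of an $L$-function. For $n\ge2$ it changes the
coefficients $a_F(T)$ even when $p\nmid\det T$, and we have no Euler product
with which to compare the two series.

We show that $b_m(F)$ depends only on the images of the spherical vector in
certain local coinvariant spaces $\pi_T$, and that each $\pi_T$ is spanned by
ordinary $U_p$-eigenvectors (Proposition~\ref{prop:surjective}). The
obstructions to this are indexed by the isotropic subspaces of $T$, and we
remove them by estimating $p$-adic valuations. We may then replace $F$ by a
finite collection of $U_p$-eigenforms, one for each class of $T$ modulo a
fixed power of $p$.

\subsection{Main constructions}\label{ss:main}
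By Corollary~\ref{cor:periods}, the numbers \eqref{eq:normalised}, for all
$q$, $\chi$ and $0\le j\le w$, span a finite-dimensional $\Qbar$-subspace of
$\C$. Fix a basis $\Omega_1,\dots,\Omega_{r_F}$ of this space. These periods
do not depend on any prime.

Let $p$ be an odd prime, and fix an isomorphism $\C\cong\Qbar_p$. If
$p\nmid N$, we say that $F\ne0$ is \emph{ordinary at $p$} if it is an
eigenform for the Hecke algebra at $p$ and its $T(p)$-eigenvalue is a $p$-adic
unit. The normalisation of $T(p)$ is recalled in Lemma~\ref{lem:unit}.

\begin{thmA}
Let $k\ge n+1$ and $p\nmid 2N$, and suppose that $F$ is ordinary at $p$. There
are an algebraic $p$-adic unit $\alpha$, an integer $\beta_0\ge2$, and bounded
measures $\mu_1,\dots,\mu_{r_F}$ on $\Z_p^\times$, valued in a finite
extension of $\Q_p$, with the following property. If $\chi$ has conductor
$p^\beta$ with $\beta\ge\beta_0$, and $0\le j\le w$, then the integrals below
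are algebraic and
\begin{equation}\label{eq:interpolation}
\sum_{l=1}^{r_F}\Omega_l\int_{\Z_p^\times}\chi(x)x^j\,d\mu_l
=\alpha^{-\beta}\,\fD(F,\chi,j).
\end{equation}
Given $\alpha$ and the periods, this determines the $\mu_l$.
\end{thmA}

The number $\alpha$ is an eigenvalue of $U_p$ on the span of the forms
$U_p^lF$. A single measure sees every critical point, so non-vanishing can be
carried from the region of absolute convergence to the centre. This use of a
$p$-adic $L$-function is due, in the setting of Euler products, to
Dimitrov--Januszewski--Raghuram \cite{DJR20} and Januszewski \cite{Jan24}.

\begin{thmB}
Let $F$ and $p$ be as in Theorem A. Suppose that $k>3(n+1)/2$, and that
$b_m(F)\neq0$ for some $m$ prime to $p$. Then for all but finitely many
Dirichlet characters $\chi$ of $p$-power conductor,
\[
D(s,F,\chi)\ne0\qquad\text{at every critical point }s.
\]
In particular, if $k\equiv n+1\pmod 2$, then $D(k/2,F,\chi)\ne0$ for all but
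finitely many such $\chi$.
\end{thmB}

The condition on $b_m(F)$ is necessary: without it, every ramified twist
vanishes identically.

\subsection{Application: Miyawaki's form of degree three}
Let $F_{12}$ be the cusp form of degree $3$, weight $12$ and level one. Its
critical points are $2,\dots,10$. The root lattice $A_3$ gives the only class
with $\det(2T)=4$, and the corresponding Fourier coefficient is non-zero
\cite{Miy92}. So the condition on $b_m$ holds for every odd $p$.

By \cite{Hei12}, the $T(p)$-eigenvalue is $\tau(p)(p^9+p^{10}+c(p))$, where
$\tau(p)$ and $c(p)$ are the eigenvalues of the elliptic cusp forms of level
one and weights $12$ and $20$. Hence, if $p\nmid2\tau(p)c(p)$, then
\[
D(6,F_{12},\chi)\ne0
\]
for all but finitely many $\chi$ of $p$-power conductor. One such prime is
$19$, since $\tau(19)\equiv7$ and, by \cite[Thm.~11]{Ser73},
$c(19)\equiv\pm1\pmod{19}$.

\subsection{Remarks on assumptions}
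For $U_p$-eigenforms we can allow positive slope, and we obtain the
interpolation formula at all non-quadratic characters.

\begin{thmAp}
Let $p$ be an odd prime dividing $N$. Suppose that $F\ne0$ and
$U_pF=\alpha F$, with $v_p(\alpha)<k-n$. Then there are distributions $\mu_l$
of growth $v_p(\alpha)$ that satisfy \eqref{eq:interpolation} for all $\chi$
of $p$-power conductor with $\chi^2\neq1$ and all $0\le j\le w$.

Suppose also that $k>3(n+1)/2$, and that $b_m(F)\ne0$ for some $m$ prime to
$p$. If $v_p(\alpha)=0$, then the conclusion of Theorem B holds. If
$v_p(\alpha)<1$, then at each critical point infinitely many twists of
$p$-power conductor are non-zero.
\end{thmAp}

Three things are left open. We bound $r_F$ by a Betti number but do not
determine it. The integer $\beta_0$ in Theorem A is not made explicit, and we
do not evaluate the measures at characters of smaller conductor. Finally, we
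prove no non-vanishing for $n+1\le k\le3(n+1)/2$; the bound on $k$ is used
only to put the last critical point in the region of absolute convergence.

\subsection{Structure of the paper}
Part I (\S\S\ref{s:notation}--\ref{s:evaluation}) constructs the evaluation
maps and proves the congruences. Part II
(\S\S\ref{s:ordinary}--\ref{s:replace}) contains the local theory at $p$, and
is needed only when $p\nmid N$. Part III
(\S\S\ref{s:measures}--\ref{s:nonvanishing}) proves the three theorems.

\part{Automorphic results}

\section{Set-up and notation}\label{s:notation}

\subsection{Notation}
Put $d=n(n+1)/2$. Let $\cP$ be the cone of positive definite real symmetric
matrices, and $\mathcal H=\Sym_n(\R)+i\cP$ the Siegel half-space. With
$dY=\prod_{a\le b}dy_{ab}$, we have \cite[\S6]{Maa71}
\begin{equation}\label{eq:gamma}
\int_{\cP}e^{-2\pi\tr TY}(\det Y)^{s-\kappa}\,dY=\gamma(s)(\det T)^{-s}
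\qquad(\operatorname{Re}s>\kappa-1).
\end{equation}
For $N_1\ge1$, let
\[
\Gamma_1(N_1)=\Big\{g\in\Sp_{2n}(\Z):g\equiv
\begin{pmatrix}1&*\\0&1\end{pmatrix}\bmod N_1\Big\},\qquad
\Delta(N_1)=\ker\big(\SL_n(\Z)\to\SL_n(\Z/N_1)\big).
\]
Both groups are torsion-free when $N_1>4n$, because an element of finite order
then has the same trace as the identity. In that case $\Delta=\Delta(N_1)$
acts freely on $\cP$ and on $\Lambda^+$, and
\begin{equation}\label{eq:bm}
b_m(F)=\frac1{[\SL_n(\Z):\Delta]}\sum_{T\in\Lambda^+/\Delta,\ \det T=m}a_F(T).
\end{equation}
The operator $U_p$ is defined by $a_{U_pF}(T)=a_F(pT)$ for $T\in\Lambda^+$.

\subsection{Matrix Gauss sums}
For prime modulus the following is due to Saito \cite{Sai91}.

\begin{lemma}\label{lem:gauss}
Let $q>1$ be odd, and let $\chi$ be a character mod $q$ with $\chi^2$
primitive. There is a non-zero algebraic number $G(\chi)$ such that, for all
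$T\in\Lambda$,
\[
G_n(\chi,T):=\sum_{A\in\Sym_n(\Z/q)}\chi(\det A)\,\e\big(\tr(TA)/q\big)
=G(\chi)\,\chi^\dagger(\det T).
\]
Explicitly, let $\phi=(\frac\cdot q)$ and $g_q=\sum_{x\bmod q}\e(x^2/q)$, and
write $\mathfrak g$ for the usual Gauss sum. Then
$G(\chi)=g_q^{n(n-1)/2}\,\mathfrak g(\chi)^{\lceil n/2\rceil}\,
\mathfrak g(\chi\phi)^{\lfloor n/2\rfloor}$.
\end{lemma}

\begin{proof}
For $h\in\GL_n(\Z/q)$ we have
$G_n(\chi,h^tTh)=\bar\chi(\det h)^2G_n(\chi,T)$. As $q$ is odd, we may
therefore take $T=\diag(t_1,\dots,t_n)$.

Suppose a prime $\ell\mid q$ divides $t_a$. Choose a unit
$\nu\equiv1\bmod q/\ell$ with $\chi(\nu)^2\ne1$. Scaling the $a$th basis
vector by $\nu$ fixes $T$ mod $q$, so $G_n(\chi,T)=0$.

Now suppose that all $t_a$ are units. Write
$A=\left(\begin{smallmatrix}x&b^t\\b&A'\end{smallmatrix}\right)$, and sum
first over $x$. If a prime $\ell\mid q$ divides $\det A'$, then $\det A$ has
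period $q/\ell$ in $x$, and the sum is zero. Otherwise the sum is
\[
\chi(\det A')\,\bar\chi(t_1)\,\mathfrak g(\chi)\,
\e\big(t_1\,b^tA'^{-1}b/q\big).
\]
The sum of the last factor over $b$ is $\phi(t_1^{n-1}\det A')g_q^{n-1}$.
Hence
\[
G_n(\chi,T)=(\bar\chi\phi^{n-1})(t_1)\,\mathfrak g(\chi)\,g_q^{n-1}\,
G_{n-1}\big(\chi\phi,\diag(t_2,\dots,t_n)\big),
\]
and the formula follows by induction. Both $\chi$ and $\chi\phi$ are
primitive, so $G(\chi)\neq0$.
\end{proof}

\subsection{Absolute convergence}

\begin{lemma}\label{lem:convergence}
The series $\sum_m|b_m(F)|m^{-s}$ converges for $s>(k+\kappa)/2$.
\end{lemma}

\begin{proof}
The function $|F(Z)|(\det Y)^{k/2}$ is bounded, so Parseval's identity gives
\[
\sum_T|a_F(T)|^2e^{-4\pi\tr TY}\ll(\det Y)^{-k}.
\]
Integrate this against $(\det Y)^{-\kappa}dY$ over
$\Delta\backslash\{Y:1\le x\det Y\le2\}$, whose volume is finite and
independent of $x>0$. After unfolding, the weight of $|a_F(T)|^2$ is a
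positive continuous function of $\det T/x$. It follows that the sum of
$|a_F(T)|^2$ over classes with $x/2<\det T\le x$ is $O(x^k)$.

A Minkowski-reduced $T$ with $\det T\le x$ has diagonal entries
$t_1\le\dots\le t_n$ with $\prod t_a\ll x$. Given these, there are
$\ll\prod t_a^{n-a}\le(\prod t_a)^{(n-1)/2}$ choices for the other entries.
So there are $O(x^{\kappa+\epsilon})$ classes with $\det T\le x$. Now apply
Cauchy--Schwarz on each dyadic range.
\end{proof}

\section{Evaluation maps}\label{s:evaluation}
In this section fix $N_1>4n$, and put $\Gamma=\Gamma_1(N_1)$,
$\Delta=\Delta(N_1)$ and $S=\Gamma\backslash\mathcal H$.

\subsection{Coefficients and cycles}
Let $V_w$ be the additive group of polynomials on $\mathcal H$ generated by
all products of $w$ minors of $Z$. We include the empty minor $1$, so that
$\Z=V_0\subset V_1\subset\cdots$. For
$g=\left(\begin{smallmatrix}*&*\\C&D\end{smallmatrix}\right)\in\Sp_{2n}(\R)$,
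put
\[
(P|g)(Z)=\det(CZ+D)^wP(gZ).
\]
Up to sign, the minors of $Z$ are the maximal minors of $\binom Z1$, and
$g\binom Z1=\binom{gZ}1(CZ+D)$. By the Cauchy--Binet formula, $V_w$ is
therefore an $\Sp_{2n}(\Z)$-stable lattice in an algebraic representation of
$\Sp_{2n}$. Let $\mathcal V^\vee$ be the local system on $S$ attached to
$\Hom(V_w,\Z)$.

Let $f\in S_k(\Gamma)$. Since $g^*dZ=\det(CZ+D)^{-n-1}dZ$, we have
$g^*(fP\,dZ)=f\cdot(P|g)\,dZ$ for $g\in\Gamma$. Thus $P\mapsto fP\,dZ$ is a
closed $d$-form $\omega_f$ on $S$ with values in $\mathcal V^\vee\otimes\C$.

\begin{definition}
A \emph{cycle datum} is a triple $(X,\Delta',P)$, where:
\begin{itemize}
\item[--] $X\in\Sym_n(\Q)$;
\item[--] $\Delta'\subset\Delta$ has finite index, and $hXh^t-X$ is integral
for all $h\in\Delta'$;
\item[--] $P\in V_w$ is invariant under $Z\mapsto h(Z-X)h^t+X$ for all
$h\in\Delta'$.
\end{itemize}
Its \emph{evaluation map} on $S_k(\Gamma)$ is
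\[
\Ev_{X,\Delta',P}(f)=\int_{\Delta'\backslash\cP}f(X+iY)\,P(X+iY)\,dY.
\]
\end{definition}

The transformations in this definition belong to $\Gamma$. So
$Y\mapsto X+iY$ induces a map $\iota:\Delta'\backslash\cP\to S$, and $P$
defines a map of local systems $\iota^*\mathcal V^\vee\to\Z$.

\begin{proposition}\label{prop:lattice}
Let $f\in S_k(\Gamma)$.
\begin{enumerate}
\item[(i)] The integral defining $\Ev_{X,\Delta',P}(f)$ converges absolutely.
With an extra factor $(\det Y)^s$, it defines an entire function of $s$.
\item[(ii)] There is a finitely generated subgroup of $\C$ that contains
$\Ev_{X,\Delta',P}(f)$ for every cycle datum.
\end{enumerate}
\end{proposition}

\begin{proof}
For $Z=g\cdot i1_n$ with $g\in\Sp_{2n}(\R)$, let $\hgt(Z)$ be the inverse of
the length of a shortest non-zero vector of the lattice $\Z^{2n}g$. This is a
function on $S$, comparable to $\|g\|$ on a Siegel set. Give
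$\mathcal V^\vee\otimes\C$ the metric coming from a norm invariant under the
maximal compact subgroup. Call a form \emph{rapidly decreasing} if it and its
differential are $O(\hgt^{-a})$ for every $a$. The form $\omega_f$ is rapidly
decreasing, as $f$ is cuspidal. By \cite[Thm.~5.2]{Bor81}, the inclusion of
compactly supported forms in rapidly decreasing forms is a quasi-isomorphism.
So we can write
\[
\omega_f=\omega_0+d\xi,
\]
with $\omega_0$ closed and compactly supported and $\xi$ rapidly decreasing.

Fix a cycle datum, and choose $q\ge1$ with $qX$ integral. Write $Y=hh^t$, so
that $X+iY=g\cdot i1_n$ with
$g=\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)\diag(h,h^{-t})$.
Put $\langle h\rangle=\|h\|+\|h^{-1}\|$. To cover $\Delta'\backslash\cP$, it
suffices to let $h$ run over finitely many $\SL_n(\Z)$-translates of a Siegel
set in $\GL_n(\R)$. For such $h$, the lattices $\Z^nh$ and $\Z^nh^{-t}$
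contain non-zero vectors of length $\ll\|h^{-1}\|^{-1}$ and $\ll\|h\|^{-1}$
respectively. Since $\Z^{2n}g\supset q\Z^nh\oplus q\Z^nh^{-t}$, we get
\[
\hgt(X+iY)\gg\langle h\rangle .
\]
In particular $\iota$ is proper. The norm of the section $P$, and
$|(\det Y)^s|$, are bounded by powers of $\langle h\rangle$. Moreover
$\langle h\rangle^{-a}$ is integrable on $\cP$ for the invariant measure once
$a$ is large. This proves (i).

The same estimate shows that $\langle\iota^*\xi,P\rangle$ and its differential
are integrable on the complete oriented manifold $\Delta'\backslash\cP$. By
Gaffney's form of Stokes' theorem \cite{Gaf54}, the differential has integral
zero. Therefore
\[
i^d\,\Ev_{X,\Delta',P}(f)=\int_{\Delta'\backslash\cP}\langle\iota^*\omega_0,P\rangle .
\]
The right side is the value at $[\omega_0]$ of the complexification of the
homomorphism
\[
H^d_c(S,\mathcal V^\vee)\xrightarrow{\ \iota^*\ }
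H^d_c(\Delta'\backslash\cP,\iota^*\mathcal V^\vee)\xrightarrow{\ P\ }
H^d_c(\Delta'\backslash\cP,\Z)=\Z .
\]
The first group is finitely generated \cite{BS73}. Write
$[\omega_0]=\sum z_lx_l$, a finite sum with $z_l\in\C$ and
$x_l\in H^d_c(S,\mathcal V^\vee)$. Then $\sum\Z\,i^{-d}z_l$ has the property
in (ii).
\end{proof}

\subsection{Kummer congruences}
We allow the form to depend on the cycle, since this will be needed in
Part III.

\begin{definition}\label{def:family}
Let $q_0\mid N_1$. A \emph{family mod $q_0$} is a tuple $\bF=(F_A)$ of forms
in $S_k(\Gamma)$, indexed by $A\in\Sym_n(\Z/q_0)$. For a positive multiple $q$
of $q_0$, and $a\in\Z$, put
\[
I_j(\bF;a,q)=\frac1{[\SL_n(\Z):\Delta]}\int_{\Delta\backslash\cP}\
\sum_{\substack{A\in\Sym_n(\Z/q)\\ \det A\equiv a\ (q)}}
F_A\Big(\frac Aq+iY\Big)\det(-iqY)^j\,dY .
\]
A single form is regarded as a family mod $1$.
\end{definition}

The group $\Delta$ permutes the terms of the sum, since it acts trivially on
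$\Sym_n(\Z/q_0)$. So the integrand is well defined on $\Delta\backslash\cP$.

\begin{theorem}\label{thm:kummer}
For each family $\bF$ there is a finitely generated subgroup $\cM\subset\C$
such that, for all $q$, all $a$ and all $0\le j\le w$,
\[
\sum_{l=0}^j\binom jl(-a)^{j-l}\,I_l(\bF;a,q)\in q^j\cM .
\]
In particular $I_j(\bF;a,q)\in\cM$, and
$I_j(\bF;a,q)\equiv a^jI_0(\bF;a,q)\pmod{q\cM}$.
\end{theorem}

\begin{proof}
Choose integral representatives $A$ for the $\Delta$-orbits on the index set
of the sum, and let $\Delta_A$ be the stabiliser of $A$ mod $q$. Expanding
$\det(A-qZ)$ in minors of $Z$ shows that it is congruent to $\det A$ modulo
$qV_1$. Since $\det A\equiv a\pmod q$, we have
\[
R_A(Z):=\frac{\det(A-qZ)-a}{q}\in V_1 .
\]
Hence $R_A^j\in V_j\subset V_w$. This polynomial is a function of
$\det(Z-A/q)$, so $(A/q,\Delta_A,R_A^j)$ is a cycle datum. At $Z=A/q+iY$ we
have $\det(A-qZ)=\det(-iqY)$. Unfolding each orbit, we find that the sum in
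the theorem equals
\[
\frac{q^j}{[\SL_n(\Z):\Delta]}\sum_A\Ev_{A/q,\,\Delta_A,\,R_A^j}(F_A).
\]
Only finitely many different forms $F_A$ occur, so
Proposition~\ref{prop:lattice} gives $\cM$. The last assertions follow on
expanding $x^j=(a+(x-a))^j$.
\end{proof}

\subsection{Evaluation maps and critical values}
For a character $\chi$ mod $q$ and $T\in\Lambda^+$, put
\begin{equation}\label{eq:C}
C_{\bF,\chi}(T)=\sum_{A\in\Sym_n(\Z/q)}\chi(\det A)\,a_{F_A}(T)\,
\e\big(\tr(TA)/q\big).
\end{equation}

\begin{lemma}\label{lem:unfold}
The function
\[
Z(s)=\frac{\gamma(s)}{[\SL_n(\Z):\Delta]}\sum_{T\in\Lambda^+/\Delta}
C_{\bF,\chi}(T)(\det T)^{-s}
\]
extends to an entire function, and
$\sum_{a\bmod q}\chi(a)I_j(\bF;a,q)=(-iq)^{nj}Z(\kappa+j)$.
\end{lemma}

\begin{proof}
For large $\operatorname{Re}s$, unfolding and \eqref{eq:gamma} give
\[
Z(s)=\frac1{[\SL_n(\Z):\Delta]}\int_{\Delta\backslash\cP}\sum_A\chi(\det A)
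F_A(A/q+iY)\,(\det Y)^{s-\kappa}\,dY.
\]
The right side is entire by Proposition~\ref{prop:lattice}(i). Now take
$s=\kappa+j$.
\end{proof}

\begin{corollary}\label{cor:periods}
Let $F\in S_k(\Gamma_0(N),\eta)$ with $N\mid N_1$, and let $q,\chi$ be as in
Lemma~\ref{lem:gauss}. Then $\gamma(s)D(s,F,\chi^\dagger)$ is entire, and
\[
\fD(F,\chi,j)=\sum_{a\bmod q}\chi(a)\,I_j(F;a,q).
\]
These numbers, for all $q$, $\chi$ and $0\le j\le w$, span a
finite-dimensional $\Qbar$-vector space.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:gauss} gives
$C_{F,\chi}(T)=G(\chi)\chi^\dagger(\det T)a_F(T)$. Combine this with
\eqref{eq:bm}, Lemma~\ref{lem:unfold} and Theorem~\ref{thm:kummer}.
\end{proof}

\part{Local theory: ordinary vectors}

Throughout this part, $p\nmid2N$ and $F$ is ordinary at $p$. The goal is
Proposition~\ref{prop:replace}, which produces a family of $U_p$-eigenforms
with the same highly ramified twisted values as $F$. In \S\ref{s:ordinary} we
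define a space $E$ of ordinary vectors and give it a $p$-adic norm. In
\S\ref{s:surjective} we use the norm to prove that $E$ surjects onto certain
coinvariants. In \S\ref{s:replace} we return to Fourier coefficients.

\section{The ordinary subspace}\label{s:ordinary}
We write $|\cdot|_p$ for the absolute value on $\C$ given by the fixed
isomorphism with $\Qbar_p$. Spaces of Siegel modular forms on congruence
subgroups are spanned by forms whose Fourier coefficients are algebraic with
bounded denominators \cite{Shi75}. So $\|f\|=\sup_T|a_f(T)|_p$ is finite for
every such form $f$, and the eigenvalues of $U_p$ are algebraic.

\begin{lemma}\label{lem:unit}
The operator $U_p$ has a $p$-adic unit eigenvalue $\alpha$ on the span of the
forms $U_p^lF$, $l\ge0$.
\end{lemma}

\begin{proof}
We use the normalisation of \cite{And87}, namely
\[
T(p)F=p^{nk-d}\sum\eta(\det A)(\det D)^{-k}F\big((AZ+B)D^{-1}\big),
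\]
summed over coset representatives
$\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)$ of similitude $p$.
The terms with $D=p1_n$ give $U_pF$. If $\det D=p^{n-r}$ with $r\ge1$, then
the sum over $B$ multiplies each Fourier coefficient by $0$ or by
$p^{(n-r)(n-r+1)/2}$. Such terms thus carry a factor
$p^{r(k-n)+r(r-1)/2}$, which is divisible by $p$. If $\lambda$ is the
$T(p)$-eigenvalue, we obtain $\|U_pF-\lambda F\|<\|F\|$.

Now $\lambda$ is a unit and $U_p$ does not increase norms, so
$\|U_p^lF\|=\|F\|$ for all $l$. These forms lie in the finite-dimensional
space $S_k(\Gamma_0(Np),\eta)$. All eigenvalues of $U_p$ on their span have
absolute value at most $1$. If none were a unit, then $\|U_p^lF\|$ would tend
to $0$.
\end{proof}

Fix such an $\alpha$. Let $G=\GSp_{2n}(\Q_p)$, and put
\[
u(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix},\qquad
m(h)=\begin{pmatrix}h&0\\0&h^{-t}\end{pmatrix},\qquad
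t(\nu)=\begin{pmatrix}\nu1_n&0\\0&1_n\end{pmatrix}.
\]
The Siegel parabolic is $Q=M\cN$, with $M=\{m(h)t(\nu)\}$ and $\cN=\{u(B)\}$.
Let $\cN_0=u(\Sym_n(\Z_p))$, and give it Haar measure $1$. Let $\psi$ be the
character of $\Q_p/\Z_p$ with $\psi(x)=\e(-x)$ for $x\in\Z[1/p]$.

Let $v_0$ be the adelic automorphic form on $\GSp_{2n}$ attached to $F$ (see
e.g.\ \cite{AS01}), and let $\pi$ be the representation of $G$ that it
generates. This is admissible and unitary, and it is generated by a spherical
Hecke eigenvector. Hence it is irreducible. Restricting $v\in\pi$ to
$\Sp_{2n}(\R)$ gives a cusp form $F_v$ of weight $k$. We write $a_v(T)$ for
its Fourier coefficients, which are indexed by positive definite
$T\in\Lambda[1/p]$. Left invariance of $v$ under rational points gives
\begin{align}
a_{u(B)v}(T)&=\psi(\tr TB)\,a_v(T) &&(B\in\Sym_n(\Q_p)),\label{eq:uaction}\\
a_{m(h)v}(T)&=\zeta_h(\det h)^{-k}\,a_v(h^tTh)&&(h\in\GL_n(\Z[1/p])),
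\label{eq:maction}
\end{align}
where $\zeta_h$ is a root of unity, equal to $1$ if $\det h=1$. We need three
more standard facts.
\begin{itemize}
\item[--] If $v$ is fixed by $\cN_0$, then $F_v\in S_k(\Gamma_1(Np^c))$ for
large $c$.
\item[--] The form $F_{t(p)v}(Z)$ is a fixed non-zero multiple of $F_v(Z/p)$.
So for a suitable constant $c_0\neq0$, the operator
$U=c_0\int_{\cN_0}\pi(u\,t(p))\,du$ on $\pi^{\cN_0}$ satisfies
$F_{Uv}=U_pF_v$.
\item[--] By strong approximation, $v\mapsto F_v$ is injective on vectors
fixed by $t(\Z_p^\times)$.
\end{itemize}

\begin{definition}
Let $E$ be the space of $v\in\pi^{\cN_0}$ that are fixed by $t(\Z_p^\times)$
and satisfy $Uv=\alpha v$. Let $\sigma$ be the subspace of the unnormalised
Jacquet module $\pi_\cN$ on which $t(\Z_p^\times)$ acts trivially and
$c_0t(p)$ acts by $\alpha$.
\end{definition}

Since the $t(\nu)$ are central in $M$, the space $\sigma$ is an admissible
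representation of $M$.

\begin{lemma}\label{lem:norm}
The space $E$ is non-zero, and it maps isomorphically onto $\sigma$. There is
an ultrametric norm on $\sigma$, relative to $|\cdot|_p$, such that
$m(\SL_n(\Q_p))$ acts by isometries and
\[
\|m(h)x\|=|\det h|_p^{-k}\,\|x\|\qquad(h\in\GL_n(\Z[1/p]),\ x\in\sigma).
\]
\end{lemma}

\begin{proof}
The vectors $U^lv_0$ are fixed by $t(\Z_p^\times)$, so $E\ne0$ by
Lemma~\ref{lem:unit}. The map $\pi^{\cN_0}\to\pi_\cN$ is surjective, and it
intertwines $U$ with $c_0t(p)$. A vector lies in its kernel exactly when its
average over some $t(p)^{-l}\cN_0t(p)^l$ is zero, that is, when some $U^l$
kills it. So $E\to\sigma$ is injective. Given $x\in\sigma$, choose a lift
$v\in\pi^{\cN_0}$ fixed by $t(\Z_p^\times)$. Then $U^l(U-\alpha)v=0$ for some
$l$, and $\alpha^{-l}U^lv\in E$ lifts $x$.

For $v\in\pi$, put
\[
\|v\|=\lim_{l\to\infty}\ \sup_{T\in p^l\Lambda^+}|a_v(T)|_p .
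\]
By \eqref{eq:uaction}, this seminorm factors through $\pi_\cN$. If $v\in E$,
then $a_v(pT)=\alpha a_v(T)$ for $T\in\Lambda^+$, so $\|v\|=\|F_v\|$. We
therefore get a norm on $\sigma$. The displayed formula follows from
\eqref{eq:maction}. The claim about $\SL_n(\Q_p)$ follows because
$\SL_n(\Z[1/p])$ is dense in it and $\sigma$ is smooth.
\end{proof}

\section{Ordinary vectors span the twisted coinvariants}\label{s:surjective}
Let $T\in\Sym_n(\Q_p)$ be non-degenerate. Put $S_T=m(\SO(T))\,\cN$, and let
$\psi_T$ be its character $m(h)u(B)\mapsto\psi(\tr TB)$. Let $\pi_T$ be the
largest quotient of $\pi$ on which $S_T$ acts by $\psi_T$.

\begin{proposition}\label{prop:surjective}
If $T\in\Sym_n(\Z_p)$ is non-degenerate, then $E\to\pi_T$ is surjective.
\end{proposition}

\begin{proof}
Suppose not. Then there is a non-zero $(S_T,\psi_T)$-equivariant linear form
$\xi$ on $\pi$ that vanishes on $E$.

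\medskip
\textbf{Step 1: passing to Lagrangians.}
Write the symplectic space as $X\oplus X^*$, where $Q$ stabilises $X$ and the
opposite parabolic $\overline Q$ stabilises $X^*$. We view $T$ as a quadratic
form on $X$. Let $\mathcal L=G/\overline Q$ be the space of Lagrangians. Let
$I$ be the normalised induction of $\sigma\otimes\delta_Q^{-1/2}$ from
$\overline Q$. Equivalently, $I$ is the space of smooth sections of the
equivariant sheaf on $\mathcal L$ whose fibre at $X^*$ is $\sigma$ tensored
with the line of densities.

By Bernstein's second adjointness \cite{Bus01}, normalised induction from
$\overline Q$ is left adjoint to the normalised Jacquet functor for $Q$. So
the inclusion $\sigma\subset\pi_\cN$ gives a non-zero map $I\to\pi$. It is
surjective, as $\pi$ is irreducible. Thus $\xi$ pulls back to a non-zero form
on $I$.

The open cell $\{L:L\cap X=0\}$ is a copy of $\cN$, and the sections supported
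in it form the space $C_c^\infty(\cN)\,du\otimes\sigma$. For $x\in\sigma$, the
section $f_x=\mathbf 1_{\cN_0}du\otimes x$ is fixed by $\cN_0$ and by
$t(\Z_p^\times)$, and $Uf_x=\alpha f_x$. So $f_x$ maps into $E$, and
$\xi(f_x)=0$. Since $\psi_T$ is trivial on $\cN_0$, the $f_x$ span the
$(\cN,\psi_T)$-coinvariants of $C_c^\infty(\cN)\,du\otimes\sigma$. Hence $\xi$
is supported on the complement of the open cell.

For an algebraic action, a non-zero equivariant distribution on an
$\ell$-sheaf exists only if some orbit carries one
\cite[Thms.~6.9, 6.15]{BZ76}. Choose such an $S_T$-orbit $O$ in the
complement, and a point $L\in O$. Put $W=L\cap X$ and $r=\dim W\ge1$. The
group $\cN$ is transitive on the Lagrangians that meet $X$ in $W$, so we may
take
\[
L=W\oplus W^\perp,
\]
where $W^\perp\subset X^*$ is the annihilator of $W$.

After choosing a basis of $L$, an element $g\in S_T$ fixing $L$ gives a matrix
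$\bar g\in\GL_n(\Q_p)$. It acts on the factor $\sigma$ of the fibre at $L$ by
$\rho(\bar g):=\sigma(m(\bar g^{-t}))$. Let $\delta(g)\in\R_{>0}$ be the
factor by which $g$ scales Haar measure on the normal space to $O$ at $L$.
Densities along $O$ can be integrated, and $g$ acts on normal densities by
$\delta(g)^{-1}$. So Frobenius reciprocity gives a linear form $\xi_0\ne0$ on
$\sigma$ with
\begin{equation}\label{eq:frobenius}
\xi_0\circ\rho(\bar g)=\psi_T(g)\,\delta(g)\,\xi_0
\qquad\text{for all }g\in S_T\text{ with }gL=L.
\end{equation}
Note that $\delta(g)=1$ when $g$ is unipotent.

\medskip
\textbf{Step 2: $W$ is isotropic.}
For $y\in W$ and $b\in\Q_p$, the element $u(b\,yy^t)$ acts trivially on $L$.
By \eqref{eq:frobenius}, $\psi(b\,y^tTy)=1$ for all $b$. Thus $T$ vanishes on
$W$.

We may therefore write $X=W\oplus X_0\oplus W'$, where $W'$ is isotropic and
dual to $W$, and $X_0$ is the orthogonal complement of $W\oplus W'$. Then
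\[
L=L_1\oplus X_0^*,\qquad L_1:=W\oplus W'^*,\qquad\dim L_1=2r .
\]
Choose the basis of $L$ to be adapted to this decomposition. Let
$R\subset\GL(L)$ be the unipotent group $1+\Hom(X_0^*,L_1)$.

\medskip
\textbf{Step 3: $\xi_0$ is $R$-invariant.}
For $y\in W$ and $x\in X_0$, the element $u(yx^t+xy^t)$ fixes $L$ and lies in
$\ker\psi_T$. These elements generate $1+\Hom(X_0^*,W)$ in $\GL(L)$. The
unipotent radical of the stabiliser of $W$ in $\SO(T)$ also fixes $L$. It acts
trivially on $W$, and on $X/W$ through all of $1+\Hom(W',X_0)$. So it acts on
$L$ through all of $1+\Hom(X_0^*,W'^*)$. These two groups generate $R$, and
the claim follows from \eqref{eq:frobenius}.

\medskip
\textbf{Step 4: an eigenvalue.}
Let $z\in\SO(T)$ act on $W,X_0,W'$ by $p,1,p^{-1}$ respectively. Then $m(z)$
fixes $L$, and acts on it by $\bar z=\diag(p1_{2r},1_{n-2r})$.

The normal space of $\{L':\dim(L'\cap X)=r\}$ in $\mathcal L$ at $L$ is
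$\Sym^2W^*$. This stratum fibres over the Grassmannian of $r$-planes in $X$,
and $O$ is open in the preimage of the locus of isotropic planes. The normal
space of that locus at $W$ is again $\Sym^2W^*$, via $T$. So the normal space
to $O$ has dimension $r(r+1)$, and all eigenvalues of $m(z)$ on it equal
$p^{-2}$. Therefore $\delta(m(z))=p^{2r(r+1)}$, and
\begin{equation}\label{eq:eigenvalue}
\xi_0\circ\rho(\bar z)=p^{2r(r+1)}\,\xi_0 .
\end{equation}

\medskip
\textbf{Step 5: comparing valuations.}
Let $R_0=R\cap\GL_n(\Z_p)$. Let $K_c$ be the product of $R_0$ and the
principal congruence subgroup of $\GL_n(\Z_p)$ of level $p^c$. By Step 3 we
may average over $R_0$, so $\xi_0$ is non-zero on $\rho^{K_c}$ for large $c$.
This space is finite-dimensional, and it is stable under the Hecke operator
\[
\Theta=[K_c\bar zK_c]=\sum_{y\in R_0/\bar zR_0\bar z^{-1}}\rho(y\bar z).
\]
The sum has $p^{2r(n-2r)}$ terms. By Step 3 and \eqref{eq:eigenvalue}, we have
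$\xi_0\circ\Theta=p^{2r(n-r+1)}\xi_0$. Hence $p^{2r(n-r+1)}$ is an eigenvalue
of $\Theta$.

On the other hand, Lemma~\ref{lem:norm} shows that each $\rho(y)$ is an
isometry and that $\rho(\bar z)$ multiplies norms by $|p|_p^{2rk}$. So every
eigenvalue of $\Theta$ has valuation at least $2rk$. This gives
$k\le n-r+1\le n$, contrary to the assumption $k\ge n+1$.
\end{proof}

\section{Replacing $F$ by a family of $U_p$-eigenforms}\label{s:replace}

\subsection{Sums over classes factor through $\pi_T$}
In this subsection fix $m\in\Q_{>0}$, and let
$\cX=\{T\in\Sym_n(\Q_p):\det T=m\}$. Let $\cX^+$ be the set of positive
definite $T\in\Lambda[1/p]$ of determinant $m$. The group $\SL_n(\Q_p)$ acts
smoothly on $C_c^\infty(\cX,\pi)$ by $(hf)(T)=m(h)f(h^tTh)$. For $f$ in this
space, put
\[
b(f)=\frac1{[\SL_n(\Z):\Delta']}\sum_{T\in\cX^+/\Delta'}a_{f(T)}(T),
\]
where $\Delta'\subset\SL_n(\Z)$ is any torsion-free subgroup of finite index
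that fixes $f$. The summand is $\Delta'$-invariant by \eqref{eq:maction}. The
sum is finite by reduction theory, and $b(f)$ is independent of $\Delta'$.

\begin{lemma}\label{lem:factor}
If $f(T)$ has image zero in $\pi_T$ for every $T\in\cX$, then $b(f)=0$.
\end{lemma}

\begin{proof}
Let $h\in\SL_n(\Z[1/p])$. For small $\Delta'$, both $\Delta'$ and
$h\Delta'h^{-1}$ lie in $\SL_n(\Z)$. They have the same index, because they
have the same covolume in $\SL_n(\R)$. So \eqref{eq:maction} gives
$b(hf)=b(f)$. By density, $b$ is $\SL_n(\Q_p)$-invariant.

The orbits of $\SL_n(\Q_p)$ on $\cX$ are open. They carry invariant measures,
as the stabilisers $\SO(T)$ are unimodular. Fix $T_0\in\cX$. For $v\in\pi$,
and a compact open subgroup $K\subset\SL_n(\Q_p)$ fixing $v$, put
\[
\xi_{T_0}(v)=\frac{b(\mathbf 1_{K\cdot T_0}\otimes v)}
{\operatorname{vol}(K\cdot T_0)}.
\]
By invariance of $b$, this is unchanged on replacing $K$ with an open normal
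subgroup, so it is independent of $K$. For the same reason it is an
$\SO(T_0)$-invariant linear form. Given $B$, we can shrink $K$ until
$\psi(\tr TB)$ is constant on $K\cdot T_0$. Then \eqref{eq:uaction} gives
$\xi_{T_0}(u(B)v)=\psi(\tr T_0B)\,\xi_{T_0}(v)$. Thus $\xi_{T_0}$ factors
through $\pi_{T_0}$.

Finally, $f$ is a finite sum of functions
$\mathbf 1_{K\cdot T_0}\otimes f(T_0)$ with $K$ fixing $f(T_0)$, and $b$
vanishes on each of them.
\end{proof}

\subsection{The ordinary family}
Let $\cT=\Sym_n(\Z_p)\cap\GL_n(\Z_p)$.

\begin{lemma}\label{lem:section}
There is a locally constant map $\cT\to E$, $T\mapsto v_T$, such that $v_T$
and $v_0$ have the same image in $\pi_T$, and $v_{\nu T}=v_T$ for all
$\nu\in\Z_p^\times$.
\end{lemma}

\begin{proof}
The compact group $M(\Z_p)$ fixes $v_0$ and preserves $E$. An element
$g=m(h)t(\nu)$ of it conjugates $(S_T,\psi_T)$ to $(S_{gT},\psi_{gT})$, where
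$gT=\nu^{-1}h^{-t}Th^{-1}$. The orbits of this action on $\cT$ are open.

Let $T_0$ represent an orbit. The vectors of $E$ with the same image as $v_0$
in $\pi_{T_0}$ form an affine space, which is non-empty by
Proposition~\ref{prop:surjective}. It is stable under the stabiliser of $T_0$
in $M(\Z_p)$. By averaging, it contains a vector $v_{T_0}$ fixed by this
stabiliser. Put $v_{gT_0}=gv_{T_0}$. This is well defined and locally
constant. The last property holds because $t(\Z_p^\times)$ acts trivially
on~$E$.
\end{proof}

Choose $c\ge1$ such that $v_T$ depends only on $T$ mod $p^c$, and such that
every $F_{v_T}$ has level $\Gamma_1(Np^c)$. Take $N_1>4n$ divisible by $Np^c$.
Define a family $\bF$ mod $p^c$ by
\[
F_A=F_{v_T}\ \text{ with }T=A^{-1}\quad\text{if $A$ is invertible},
\qquad F_A=0\quad\text{otherwise}.
\]

\begin{proposition}\label{prop:replace}
We have $U_pF_A=\alpha F_A$ for all $A$. If $\chi$ has conductor $q=p^\beta$
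with $\beta\ge2c$, then
\[
\sum_{a\bmod q}\chi(a)\,I_j(\bF;a,q)=\fD(F,\chi,j)\qquad(0\le j\le w).
\]
\end{proposition}

\begin{proof}
The first claim holds because $v_T\in E$. For the second, we compute
\eqref{eq:C}. Since $\beta\ge2c$ and $\chi$ is primitive, there is a unit
$\nu$ such that $\chi(1+p^{\beta-c}x)=\e(\nu x/p^c)$ for all $x$.

Split the sum \eqref{eq:C} into classes $A+p^{\beta-c}B$, with $A$ invertible
and $B$ running mod $p^c$. The form $F_A$ is constant on each class, and
\[
\chi\big(\det(A+p^{\beta-c}B)\big)
=\chi(\det A)\,\e\big(\nu\tr(A^{-1}B)/p^c\big).
\]
So the character sum over the class vanishes unless
$T\equiv-\nu A^{-1}\pmod{p^c}$. When this congruence holds, we have $T\in\cT$,
and $F_A=F_{v_T}$ by the scaling invariance in Lemma~\ref{lem:section}. The
character $\chi^2$ is primitive, as $p$ is odd and $\beta\ge2$. So
Lemma~\ref{lem:gauss} gives
\[
C_{\bF,\chi}(T)=
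\begin{cases}G(\chi)\,\chi^\dagger(\det T)\,a_{v_T}(T)&\text{if }T\in\cT,\\
0&\text{otherwise.}\end{cases}
\]

Now let $m$ be prime to $p$, and apply Lemma~\ref{lem:factor} to the function
equal to $v_T-v_0$ on $\cT\cap\cX$ and to zero elsewhere. With \eqref{eq:bm},
this gives
\[
\frac1{[\SL_n(\Z):\Delta]}\sum_{T\in\Lambda^+/\Delta,\ \det T=m}a_{v_T}(T)=b_m(F).
\]
The function in Lemma~\ref{lem:unfold} is therefore
$Z(s)=G(\chi)\gamma(s)D(s,F,\chi^\dagger)$, and the result follows.
\end{proof}

\part{$p$-adic interpolation}

\section{Construction of the $p$-adic $L$-functions}\label{s:measures}
Let $\bF$ be a family mod $p^c$, with $c\ge1$. Suppose that
$U_pF_A=\alpha F_A$ for all $A$, where $\alpha\in\Qbar^\times$. From now on we
write $h=v_p(\alpha)$.

\begin{lemma}\label{lem:distribution}
For $q=p^\beta$ with $\beta\ge c$, we have
\[
\sum_{\substack{a'\bmod pq\\ a'\equiv a\ (q)}}I_j(\bF;a',pq)
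=\alpha\,I_j(\bF;a,q).
\]
\end{lemma}

\begin{proof}
The matrices occurring on the left are $A+qB$, where $A$ runs mod $q$ with
$\det A\equiv a$, and $B$ runs mod $p$. The sum $\sum_B\e(\tr(TB)/p)$ equals
$p^d$ if $T\in p\Lambda$, and is zero otherwise. Hence
\[
\sum_BF_A\Big(\frac{A+qB}{pq}+iY\Big)=p^d\,(U_pF_A)\Big(\frac Aq+ipY\Big).
\]
The substitution $Y\mapsto Y/p$ cancels the factor $p^d$, and turns
$\det(-ipqY)^j$ into $\det(-iqY)^j$.
\end{proof}

\begin{proposition}\label{prop:measure}
Suppose $h<w+1$, and let $\ell:\C\to\Qbar$ be $\Qbar$-linear. There is a
distribution $\mu_{\bF,\ell}$ on $\Z_p^\times$ of growth $h$, valued in a
finite extension of $\Q_p$, such that
\begin{equation}\label{eq:moments}
\int_{a+p^\beta\Z_p}x^j\,d\mu_{\bF,\ell}
=\alpha^{-\beta}\,\ell\big(I_j(\bF;a,p^\beta)\big)
\end{equation}
whenever $p\nmid a$, $\beta\ge c$ and $0\le j\le w$. If $h=0$, it is a bounded
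measure.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:distribution}, formula \eqref{eq:moments} defines a linear
form on locally polynomial functions of degree at most $w$. Let $\cM$ be as in
Theorem~\ref{thm:kummer}. The group $\ell(\cM)$ is finitely generated, so it
is a bounded subset of a finite extension of $\Q_p$. That theorem now gives
\[
\Big|\int_{a+p^\beta\Z_p}(x-a)^j\,d\mu_{\bF,\ell}\Big|_p\ll p^{\beta(h-j)}
\qquad(0\le j\le w),
\]
uniformly in $a$ and $\beta$. By the theorem of Amice--V\'elu and Vishik
\cite{AV75,Vis76} (see \cite[\S I.11]{MTT86}), a linear form satisfying these
bounds with $h<w+1$ extends uniquely to a locally analytic distribution of
growth $h$. Distributions of growth $0$ are bounded measures.
\end{proof}

Choose $\Qbar$-linear maps $\ell_1,\dots,\ell_{r_F}:\C\to\Qbar$ dual to the
periods $\Omega_1,\dots,\Omega_{r_F}$. Then
$\fD(F,\chi,j)=\sum_l\Omega_l\,\ell_l(\fD(F,\chi,j))$.

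\begin{proof}[Proof of Theorem A]
Take $\alpha$ from Lemma~\ref{lem:unit}, and $\bF$ from
Proposition~\ref{prop:replace}. Put $\beta_0=2c$ and
$\mu_l=\mu_{\bF,\ell_l}$. By \eqref{eq:moments} and that proposition,
\begin{equation}\label{eq:final}
\int_{\Z_p^\times}\chi(x)x^j\,d\mu_l
=\alpha^{-\beta}\,\ell_l\big(\fD(F,\chi,j)\big)\in\Qbar,
\end{equation}
which gives \eqref{eq:interpolation}. Conversely, \eqref{eq:interpolation}
determines these algebraic integrals, since the $\Omega_l$ are linearly
independent over $\Qbar$.

The characters of $\Z_p^\times$ form $p-1$ open discs, indexed by their
restrictions to the roots of unity. On each disc, the Mellin transform of
$\mu_l$ is a bounded power series over a finite extension of $\Q_p$. By
Weierstrass preparation, it is either zero or has finitely many zeros. This
proves uniqueness.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem A$'$]
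Note that $w+1=k-n$. Apply Proposition~\ref{prop:measure} to the constant
family $F_A=F$ mod $p$. Then Corollary~\ref{cor:periods} gives
\eqref{eq:final} whenever $\chi$ has $p$-power conductor and $\chi^2\ne1$.
\end{proof}

\section{Non-vanishing of twists}\label{s:nonvanishing}
Let $\mu_1,\dots,\mu_{r_F}$ be as in Theorem A or Theorem A$'$. Assume that
$k>3\kappa$, and that $b_m(F)\ne0$ for some $m$ prime to $p$. Without an Euler
product, absolute convergence does not force a given value to be non-zero. We
use a mean square instead.

\begin{lemma}\label{lem:seed}
On each of the $p-1$ discs of characters, some $\mu_l$ has non-zero Mellin
transform.
\end{lemma}

\begin{proof}
Let $s_0=\kappa+w=k-\kappa$. Since $k>3\kappa$, we have $s_0>(k+\kappa)/2$. By
Lemma~\ref{lem:convergence}, the numbers $c_m=b_m(F)m^{-s_0}$ are absolutely
summable.

Let $\theta$ be a character of the roots of unity in $\Z_p^\times$. For
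$\beta\ge2$, let $\Xi_\beta(\theta)$ be the set of characters of conductor
$p^\beta$ that restrict to $\theta$. Summing over $m,m'$ prime to $p$, we have
\[
\frac1{\#\Xi_\beta(\theta)}\sum_{\chi\in\Xi_\beta(\theta)}|D(s_0,F,\chi)|^2
=\sum_{m,m'}c_m\overline{c_{m'}}\cdot
\frac1{\#\Xi_\beta(\theta)}\sum_{\chi\in\Xi_\beta(\theta)}\chi(m/m').
\]
The inner average is zero unless $m/m'$ is congruent to a root of unity mod
$p^{\beta-1}$. A positive rational number other than $1$ is not a root of
unity. So for fixed $m\ne m'$, the inner average is zero once $\beta$ is
large. By dominated convergence, the left side tends to
$\sum_{p\nmid m}|c_m|^2>0$.

Thus for large $\beta$, every $\Xi_\beta(\theta)$ contains a character $\chi$
with $D(s_0,F,\chi)\ne0$. The involution $\chi\mapsto\chi^\dagger$ permutes
the sets $\Xi_\beta(\theta)$. So each of them also contains a character $\chi$
with $\fD(F,\chi,w)\ne0$. By \eqref{eq:interpolation}, some $\mu_l$ is
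non-zero at $x\mapsto\chi(x)x^w$. As $\theta$ varies, these characters meet
every disc.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{lem:seed} and Weierstrass preparation, the Mellin transforms of
the $\mu_l$ have only finitely many common zeros. The characters
$x\mapsto\chi(x)x^j$ are pairwise distinct. So for all but finitely many pairs
$(\chi,j)$ with $0\le j\le w$, one of the integrals in
\eqref{eq:interpolation} is non-zero. The integrals are algebraic and the
$\Omega_l$ are linearly independent over $\Qbar$. Hence
$\fD(F,\chi,j)\ne0$, and so $D(\kappa+j,F,\chi^\dagger)\ne0$. The theorem
follows because $\chi\mapsto\chi^\dagger$ is a bijection on the characters of
conductor $p^\beta$ for each $\beta\ge2$.
\end{proof}

\begin{proof}[End of the proof of Theorem A$'$]
If $h=0$, the proof of Theorem B applies unchanged. Suppose that $h<1$, and
that for some $0\le j\le w$ all but finitely many twists vanish at
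$\kappa+j$. By \eqref{eq:final}, each $\mu=x^j\mu_l$ then kills all finite
order characters of conductor greater than some $p^{\beta_1}$. Fourier
inversion gives
\[
\mu(a+p^\beta\Z_p)=p^{\beta_1-\beta}\,\mu(a+p^{\beta_1}\Z_p)
\qquad(\beta\ge\beta_1).
\]
The left side has absolute value $O(p^{\beta h})$ with $h<1$, so both sides
are zero. A distribution of growth less than $1$ is determined by its values
on locally constant functions. Hence every $\mu_l$ is zero, which contradicts
Lemma~\ref{lem:seed}.
\end{proof}

\end{document}
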